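\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{{\mathbf R}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}
\title{Sticky particles in rough flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaw\c{e}dzki and Horvai found that two particles in a compressible Kraichnan flow become sticky when viscosity and molecular diffusivity vanish in a suitable balance. Warren determined the limiting motion of $N$ particles in a simplified model, where separated particles are independent. We determine it for the one-dimensional Kraichnan flow itself, and also for velocity fields that are smooth on no scale. The rule by which clusters split depends only on a local exponent of the field. It is Gaussian for smooth fields, while for locally Brownian fields it is given by a quadratic recursion.
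\end{abstract}

\maketitle

\section{Introduction}

This paper takes up a problem posed by Gaw\c{e}dzki and Horvai in \cite{gh}. In the Kraichnan model of turbulence, particles are carried by a Gaussian velocity field that is white in time. On the line each particle is then a Brownian motion, and
\begin{equation}\label{cov}
\langle X_i,X_j\rangle(t)=\int_0^t\psi\bigl(X_i(s)-X_j(s)\bigr)\,ds,
\end{equation}
where $1-\psi(z)$ is of order $|z|^\zeta$ near the origin. If $0<\zeta<1$, particles meet and are able to part again, so $\psi$ does not determine the motion. Gaw\c{e}dzki and Horvai smooth $\psi$ on a small scale, to represent viscosity, and give each particle a small independent diffusivity. On removing both effects in the right balance, they find that the distance between two particles becomes sticky at zero. They leave open the existence and uniqueness of a corresponding consistent family of $N$-particle motions.

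The existing theory concerns $\psi=\one_{\{0\}}$, for which separated particles are independent. Le Jan and Raimond \cite{lr2} constructed a sticky family of this kind. Howitt and Warren \cite{hw} characterized general families by rates $\theta(k:l)$ at which a cluster of $k+l$ particles splits into groups of $k$ and $l$. The associated flows were analysed by Schertzer, Sun and Swart \cite{sss}; for later developments see \cite{br,bw1,ddp}. The work closest to ours is that of Warren \cite{w1}. He takes the covariance $\psi_0(nz)$, where $\psi_0$ is smooth, vanishes at infinity and satisfies $1-\psi_0(z)\sim a^2z^2$ at zero, together with the diffusivity $b^2/n^2$. He proves that the $N$-point motions converge to the Howitt--Warren family with
\begin{equation}\label{warren}
\theta(k:l)=\frac{ab}{2\sqrt\pi}\int_\R\Phi(u)^k\bigl(1-\Phi(u)\bigr)^l\,du,
\end{equation}
where $\Phi$ is the standard Gaussian distribution function. This smooth model is studied further in \cite{bw2}. The proof of \eqref{warren} depends both on the smoothness of $\psi_0$ and on the independence of separated particles in the limit.

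We remove both restrictions. Let $\psi_n$ be continuous, real, positive definite functions on $\R$ with $\psi_n(0)=1$, and let $\kappa_n>0$ tend to zero. The $N$-point motion of the $n$th model has generator
\begin{equation}\label{gen}
{\mathcal G}^{N,n}=\frac12\sum_{i,j}\psi_n(x_i-x_j)\frac{\partial^2}{\partial x_i\partial x_j}+\frac{\kappa_n}2\sum_i\frac{\partial^2}{\partial x_i^2}.
\end{equation}
The difference of two co-ordinates is a diffusion in natural scale, with speed measure
\[
m_n(dz)=\frac{dz}{\sigma_n(z)},\qquad \sigma_n=\kappa_n+1-\psi_n .
\]
Our first assumption says that this difference has a sticky limit.

\medskip\noindent
(A) \emph{The measures $m_n$ converge vaguely to a locally finite measure}
\[
m(dz)=\frac{\one(z\ne0)\,dz}{1-\psi(z)}+\theta^{-1}\delta_0(dz),\qquad 0<\theta<\infty.
\]
\emph{Here $\psi$ is an even Borel function, $\psi(0)=1$, and the matrix $(\psi(x_i-x_j))$ is strictly positive definite whenever the $x_i$ are distinct.}

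\medskip\noindent
The second says that the atom of $m$ is produced on scales where the field obeys a power law.

\medskip\noindent
(B$_\alpha$) \emph{For some $c_n>0$ and $\ell_n\to0$, the functions $\sigma_n^*(z)=c_n(1+|z/\ell_n|^\alpha)$ satisfy}
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\Delta_n(\delta)=0,\qquad\text{where}\quad
\Delta_n(\delta)=\int_{-\delta}^\delta\Bigl|\frac1{\sigma_n}-\frac1{\sigma_n^*}\Bigr|\,dz .
\]

The limits will be described by $\psi$ and by numbers $\beta(k)$, where $\beta(k)$ is the drift of the rightmost particle of a cluster of $k$.

\begin{theorem}\label{main}
Assume {\rm(A)}, and {\rm(B$_\alpha$)} for some $\alpha\in[1,2]$. For every $N$ and every starting point, the motions with generators ${\mathcal G}^{N,n}$ converge in law to the unique solution of the $(\psi,\beta)$-martingale problem, where
\[
\beta(k)=\theta\,\rho_\alpha(k)
\]
and the constants $\rho_\alpha(k)$, defined at \eqref{rho}, depend only on $\alpha$ and $k$. For $\alpha=2$,
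\begin{equation}\label{gauss}
\rho_2(k)=\sqrt\pi\,\E\max(G_1,\dots,G_k),
\end{equation}
with $G_i$ independent standard Gaussian variables. For $\alpha=1$ we have $\rho_1(2)=1$ and, for $k\ge3$,
\begin{equation}\label{recursion}
\rho_1(k)=\begin{cases}
\displaystyle\frac12\sum_{j=2}^{k-1}(-1)^j\binom kj\rho_1(j),&k\text{ odd},\\[4mm]
\displaystyle\frac12+\biggl(\frac14-\frac12\sum_{j=2}^{k-1}(-1)^j\binom kj\rho_1(j)^2\biggr)^{1/2},&k\text{ even}.
\end{cases}
\end{equation}
\end{theorem}

We check in Section \ref{flows} that the one-dimensional model of Gaw\c{e}dzki and Horvai satisfies (A) and (B$_2$) for every $\zeta\in(0,1)$. So Theorem \ref{main} solves their problem on the line. It also covers Warren's model whenever $1-\psi_0(z)\sim a^2|z|^\alpha$ with $1\le\alpha\le2$, which is the whole range of exponents for which stickiness can occur. The case $\alpha=2$ recovers \eqref{warren}. The Gaussian rule does not persist for all rough fields, since
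\[
\rho_1(4)=\frac{1+\sqrt7}2=1.8228\ldots,\qquad\rho_2(4)=1.8245\ldots.
\]

Without (B$_\alpha$) we can still describe every possible limit.

\begin{theorem}\label{general}
Assume {\rm(A)}. Every subsequence has a further subsequence along which, for all $N$ and all starting points, the motions converge in law to the unique solution of a $(\psi,\beta)$-martingale problem. Here
\begin{equation}\label{nu}
\beta(k)=2\int_{[0,1]}\sum_{j=0}^{k-2}(1-q)^j\,\nu(dq)
\end{equation}
for a measure $\nu$ of mass $\theta/2$ that is invariant under $q\mapsto1-q$. If $X$ and $Y$ are the solutions started from $x$ and $y$, then for each $t$
\begin{equation}\label{selfdual}
\max_i\bigl(X_i(t)+y_i\bigr)\ \overset{\rm law}{=}\ \max_i\bigl(x_i+Y_i(t)\bigr).
\end{equation}
\end{theorem}

It remains to state the martingale problem. For non-empty $B\subseteq\{1,\dots,N\}$ let $M_B(x)=\max_{i\in B}x_i$, let $\#_B(x)$ be the number of $i\in B$ attaining this maximum, and let $R_B(x)=M_B(x)-\min_{i\in B}x_i$. We drop the subscript when $B$ is the whole set. Put $\beta(1)=0$. A continuous process $X$ in $\R^N$ solves the \emph{$(\psi,\beta)$-martingale problem} if the processes
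\begin{equation}\label{mp}
M_B\bigl(X(t)\bigr)-\int_0^t\beta\bigl(\#_B(X(s))\bigr)\,ds
\end{equation}
are martingales in a common filtration and \eqref{cov} holds for all $i,j$. For $\psi=\one_{\{0\}}$ this is the Howitt--Warren problem, in the equivalent form given in \cite[Section 2 and Appendix A]{sss}. Its splitting rates are
\begin{equation}\label{rates}
\theta(k:l)=\int_{[0,1]}q^{k-1}(1-q)^{l-1}\,\nu(dq).
\end{equation}

\section{Heuristic derivation of the splitting rules}

This section is not rigorous, and the proofs do not use it. Under (B$_\alpha$), a cluster seen on the scale $\ell_n$ moves in a fractional Brownian velocity field and has unit diffusivity. We expect $\beta(k)$ to be proportional to the mean speed, over long times, of the rightmost of $k$ particles in such a field.

When $\alpha=2$ the field is linear in space, so it only dilates the cluster. Diffusivity gives the cluster a Gaussian shape and dilations preserve that shape. This suggests \eqref{gauss}, in agreement with the interpretation offered in \cite{w1}.

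When $\alpha=1$ the speed measure gives equal mass to all large dyadic scales. At a large time $t$ the cluster is split on the scale $t$ with probability of order $1/\log t$, and it then almost always has just two parts. Let $\xi$ and $\eta$ be independent copies of the configuration at time $t$. By \eqref{selfdual} the rightmost particle at time $2t$ should have the same mean as $\max_i(\xi_i+\eta_i)$. This is appreciably less than $\max\xi+\max\eta$ only if both copies are split and their leading groups $A$ and $B$ are disjoint. So the speed lost by doubling the time is proportional to
\[
\sum_{A\cap B=\emptyset}\vartheta_A\vartheta_B,
\]
where $\vartheta_A$ is the relative frequency of splits with leading group $A$. The ratios of the speeds can settle only if this loss is proportional to the speed itself. That condition turns out to be \eqref{recursion}.

\section{Proof of main results}

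We obtain uniqueness, and a comparison between different models, from a single duality computation. The duality is a many-particle form of Siegmund's \cite{si}. For $\psi=\one_{\{0\}}$ it corresponds to the dual flows of \cite{sss}. Deducing uniqueness from a duality is a standard method \cite[Section 4.4]{ek}, and the comparison is modelled on Slepian's interpolation \cite{sl}. The work lies in deriving the duality from the martingale problem alone, with no regularity of $\psi$.

By a \emph{sticky system} we mean any solution of a $(\psi,\beta)$-martingale problem, with $\psi$ as in (A). By a \emph{diffusive system} we mean a diffusion with generator
\[
\frac12\sum_{i,j}C(x_i,x_j)\partial_i\partial_j+\frac\kappa2\sum_i\partial_i^2,\qquad\kappa>0,
\]
where either $C(u,v)=\psi_n(u-v)$, or
\[
C(u,v)=c\bigl(|u|^\alpha+|v|^\alpha-|u-v|^\alpha\bigr),\qquad c>0,\quad1\le\alpha\le2 .
\]
In the second case we speak of a \emph{power-law system}. The coefficients are continuous, elliptic and of at most quadratic growth, so these diffusions are well defined \cite{sv}. Any subset of the co-ordinates forms a diffusive system of the same type. Started from $0$, the law is invariant under permutations and under $x\mapsto-x$.

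In all cases the co-ordinates are martingales with finite moments, and $\E|X_i(t)|=O(1+t)$; for power-law systems apply It\^o's formula to $\sqrt{1+X_i^2}$. Also $Z=X_i-X_j$ satisfies
\[
d\langle Z\rangle=2\sigma(Z)\,dt ,
\]
where $\sigma$ is $1-\psi$, $\kappa+1-\psi_n$ or $\kappa+c|z|^\alpha$ respectively.

Let $T$ and $T'$ be exponential times of rate $\lambda$, independent of each other and of everything else. The occupation time formula and Tanaka's formula give, on $z\neq0$,
\begin{equation}\label{density}
\Prob\bigl(Z(T)\in dz\bigr)=\frac{h_{ij}(z)}{\sigma(z)}\,dz,\qquad
h_{ij}(z)=\frac\lambda2\,\E\bigl[|Z(T)-z|-|Z(0)-z|\bigr].
\end{equation}
In particular $h_{ij}$ is bounded.

We use two further standard facts. First, the brackets of two continuous semimartingales have the same increments on the set of times at which the semimartingales are equal. Second, let $Y$ be a continuous martingale in $\R^r$ whose bracket has a locally bounded density matrix $c(s)$. Then Krylov's estimate \cite[Section 2.2]{kr} shows that, for each Lebesgue null set $\Gamma$,
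\begin{equation}\label{krylov}
\int_0^\infty\one\bigl(Y(s)\in\Gamma,\ \det c(s)>0\bigr)\,ds=0\quad\text{almost surely}.
\end{equation}

\begin{lemma}\label{duality}
Let $X$ and $Y$ be independent systems in $\R^N$ started from $x$ and $y$. Put $\xi=X(T)$ and $\eta=Y(T')$, and mark quantities belonging to $Y$ with a tilde.

{\rm(a)} If both are sticky systems with the same $(\psi,\beta)$, then for $H\in C_c^\infty(\R)$,
\[
\E H\bigl(M(\xi+y)\bigr)=\E H\bigl(M(x+\eta)\bigr).
\]

{\rm(b)} If both are diffusive systems, then
\[
\lambda\bigl|\E M(\xi+y)-\E M(x+\eta)\bigr|\le\sum_{i<j}\int_\R h_{ij}\,\tilde h_{ji}\,\Bigl|\frac1\sigma-\frac1{\tilde\sigma}\Bigr|\,dz .
\]
\end{lemma}

For a diffusive system started from $0$ define
\[
g_k(\lambda)=\lambda\,\E\max_{i\le k}X_i(T),\qquad r_k(\lambda)=g_k(\lambda)/g_2(\lambda).
\]
The constants in Theorem \ref{main} come from the next proposition, which is proved in Section \ref{lemmas}.

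\begin{proposition}\label{power}
For the power-law system with $\sigma(z)=1+|z|^\alpha$, $1\le\alpha\le2$, the limits
\begin{equation}\label{rho}
\rho_\alpha(k)=\lim_{\lambda\downarrow0}r_k(\lambda)
\end{equation}
exist. They satisfy \eqref{gauss} and \eqref{recursion}.
\end{proposition}

\begin{proof}[Proof of Lemma \ref{duality}]
To treat the cases together, put $H(u)=u$ and $\beta=0$ in case (b). Write $F=H\circ M$ and
\[
\Lambda(z)=\tfrac12H''\bigl(M(z)\bigr)+\beta\bigl(\#(z)\bigr)H'\bigl(M(z)\bigr).
\]
For a partition $\pi$ of $\{1,\dots,N\}$, let $E_\pi$ consist of those $v\in\R^N$ for which $v_i=v_j$ exactly when $i$ and $j$ share a block. It is an open subset of a Euclidean space with co-ordinates $(v_B;B\in\pi)$. Applying \eqref{krylov} to one co-ordinate of $Y$ from each block shows that the law of $\eta$, restricted to $E_\pi$, is absolutely continuous with respect to $dv=\prod dv_B$. In case (b) only the partition into singletons is charged, and we consider only that one.

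For $u,v\in\R^N$ and $i\ne j$, let $\chi_{ij}(u,v)$ be the indicator of the following condition. Both $i$ and $j$ are maximizing indices of $u+v$, and every other maximizing index $l$ satisfies either $v_l=v_i$ and $l>i$, or $v_l=v_j$ and $l>j$. If $l$ and $i$ are both maximizing, then $v_l=v_i$ is equivalent to $u_l=u_i$. Hence
\begin{equation}\label{symm}
\chi_{ij}(u,v)=\chi_{ij}(v,u)=\chi_{ji}(u,v).
\end{equation}
Fix a regular conditional law $\Prob_{ij}^z$ of $\xi$ given $\xi_i-\xi_j=z$. We claim that, for almost every $v\in E_\pi$,
\begin{multline}\label{claim}
\lambda\,\E\bigl[F(\xi+v)-F(x+v)\bigr]=\E\Lambda(\xi+v)\\
+\sum_{i<j:\,v_i\ne v_j}h_{ij}(v_j-v_i)\,\E_{ij}^{v_j-v_i}\Bigl[H'\bigl(M(\xi+v)\bigr)\chi_{ij}(\xi,v)\Bigr].
\end{multline}

Take $\varphi\in C_c^\infty(E_\pi)$ and set
\[
G(u)=\int\varphi(v)\,H\Bigl(\max_{B\in\pi}(u_B+v_B)\Bigr)\,dv,\qquad U_B=M_B(X).
\]
The function $G$ is smooth, with bounded first and second derivatives, and $G(U)=\int\varphi(v)F(X+v)\,dv$. The process $U_B$ has drift $\beta(\#_B(X))$. Since $U_B-U_{B'}$ is at each time equal to some $X_i-X_j$, we have $d\langle U_B-U_{B'}\rangle=2\sigma(U_B-U_{B'})\,dt$ for $B\ne B'$. Write $d\langle U_B\rangle=c_B\,dt$ and ${\mathcal D}=\sum_B\partial_B$. By It\^o's formula the drift of $G(U)$ is
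\begin{equation}\label{ito}
\frac12\sum_Bc_B\,\partial_B{\mathcal D}G+\sum_B\beta\bigl(\#_B(X)\bigr)\partial_BG-\sum_{\{B,B'\}}\sigma(U_B-U_{B'})\,\partial_B\partial_{B'}G,
\end{equation}
the last sum being over pairs of distinct blocks.

In case (a) every $c_B$ is $1$, and in case (b) ${\mathcal D}G$ is constant. Moreover, for almost every $v$ the maximum of $X+v$ is attained in only one block. So the first two sums in \eqref{ito} together equal $\int\varphi(v)\Lambda(X+v)\,dv$. For the third, differentiation gives
\[
-\partial_B\partial_{B'}G(u)=\int\varphi(v)H'(u_B+v_B)\prod_{B''\ne B,B'}\one(u_{B''}+v_{B''}<u_B+v_B)\prod_{B''\ne B'}dv_{B''},
\]
where $v_{B'}=v_B+u_B-u_{B'}$. This vanishes when $|u_B-u_{B'}|$ is zero or large. Thus \eqref{ito} is bounded, and its expectation at time $T$ equals $\lambda\E[G(U(T))-G(U(0))]$.

At time $T$, decompose the term of $\{B,B'\}$ according to the smallest indices $i\in B$ and $j\in B'$ at which $\xi$ attains $M_B(\xi)$ and $M_{B'}(\xi)$. The product of indicators then becomes $\chi_{ij}(\xi,v)$. Condition on $\xi_i-\xi_j=z$ and use \eqref{density}. The factor $\sigma(z)$ cancels, and the integral over $z=v_{B'}-v_B$ supplies the missing integration over $v_{B'}$. We obtain \eqref{claim} integrated against $\varphi$. Both sides of \eqref{claim} are locally bounded, so the claim follows.

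By absolute continuity we may put $v=\eta$ in \eqref{claim} and take expectations. Conditioning on $\eta_j-\eta_i=z$, and using \eqref{density} for $Y$, we get
\begin{equation}\label{half}
\lambda\,\E\bigl[F(\xi+\eta)-F(x+\eta)\bigr]=\E\Lambda(\xi+\eta)+\sum_{i<j}\int_{z\neq0}K_{ij}(z)\frac{dz}{\tilde\sigma(z)},
\end{equation}
where
\[
K_{ij}(z)=h_{ij}(z)\,\tilde h_{ji}(z)\,\bigl(\E_{ij}^z\otimes\tilde\E_{ji}^z\bigr)\Bigl[H'\bigl(M(\xi+\eta)\bigr)\chi_{ij}(\xi,\eta)\Bigr].
\]
The integrals converge absolutely, since $h_{ij}$ is bounded and $\int\tilde h_{ji}/\tilde\sigma\le1$. Now exchange the roles of $X$ and $Y$. By \eqref{symm} the functions $K_{ij}$ are unchanged. So $\lambda\E[F(\xi+\eta)-F(\xi+y)]$ equals the right side of \eqref{half} with $\sigma$ in place of $\tilde\sigma$. Subtracting,
\[
\lambda\,\E\bigl[F(\xi+y)-F(x+\eta)\bigr]=\sum_{i<j}\int_{z\ne0}K_{ij}\Bigl(\frac1{\tilde\sigma}-\frac1\sigma\Bigr)dz .
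\]
In case (a) $\sigma=\tilde\sigma$, and in case (b) $0\le K_{ij}\le h_{ij}\tilde h_{ji}$.
\end{proof}

We collect the consequences for diffusive systems. Write
\[
D(x,y)=M(x)+M(y)-M(x+y),
\]
and note that $0\le D(x,y)\le\min(R(x),R(y))$.

\begin{lemma}\label{speeds}
Consider a diffusive system of $k\ge2$ particles. Let $\delta>0$ and $\mu(\delta)=\int_{-\delta}^\delta dz/\sigma$.

{\rm(i)} We have $1\le r_k\le k-1$. From the starting point $0$ we have $h_{ij}\le g_2$, and
\[
\Bigl(\mu(\delta)+\frac2{\lambda\delta}\Bigr)^{-1}\le g_2(\lambda)\le\frac1{\mu(\delta)}+\frac{\lambda\delta}2 .
\]

{\rm(ii)} For every $x\in\R^k$, $\bigl|\lambda\bigl(\E_xM(X(T))-M(x)\bigr)-g_k(\lambda)\bigr|\le\lambda R(x)$.

{\rm(iii)} If $\xi,\eta$ are independent copies of $X(T)$, started from $0$, then $g_k'(\lambda)=\E D(\xi,\eta)\ge0$.

{\rm(iv)} For a second diffusive system,
\[
|r_k-\tilde r_k|\le k^2g_2\biggl(\int_{-\delta}^\delta\Bigl|\frac1\sigma-\frac1{\tilde\sigma}\Bigr|\,dz+\frac4{\lambda\delta}\biggr).
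\]
\end{lemma}

\begin{proof}
(i) The bound on $r_k$ follows from $M(x)-x_1\le\sum_j(x_j-x_1)^+$. From the starting point $0$, the variable $Z(T)$ is symmetric and $\E|Z(T)|=2g_2/\lambda$. So \eqref{density} gives $g_2-\lambda|z|/2\le h_{ij}(z)\le g_2$, and Markov's inequality gives
\begin{equation}\label{tail}
\Prob\bigl(|Z(T)|>\delta\bigr)\le\frac{2g_2}{\lambda\delta}.
\end{equation}
Hence $(g_2-\lambda\delta/2)\mu(\delta)\le1\le g_2\mu(\delta)+2g_2/(\lambda\delta)$.

(ii) Lemma \ref{duality}(b), applied to two copies of the system, gives
\begin{equation}\label{meandual}
\E_xM\bigl(X(T)\bigr)=\E M(\xi+x).
\end{equation}
Now use $M(\xi)+\min_ix_i\le M(\xi+x)\le M(\xi)+M(x)$.

(iii) Let $p(t)=\E_0M(X(t))$, so that $g_k(\lambda)=\lambda^2\int_0^\infty e^{-\lambda t}p(t)\,dt$. Differentiating gives $g_k'=2\E p(T)-\E p(T+T')$. By \eqref{meandual} with $x=\eta$, and the Markov property, $\E p(T+T')=\E M(\xi+\eta)$.

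(iv) Denote the bracket in (iv) by $e$. Apply Lemma \ref{duality}(b) with $x=y=0$. Use $h_{ij}\le g_2$ and $\tilde h_{ji}\le\tilde g_2$, together with \eqref{tail} for the region $|z|>\delta$. This gives $|g_k-\tilde g_k|\le\binom k2g_2\tilde g_2e$. The result follows from this bound for $k$ and for $2$, since
\[
r_k-\tilde r_k=\frac{(g_k-\tilde g_k)+r_k(\tilde g_2-g_2)}{\tilde g_2}.\qedhere
\]
\end{proof}

For a non-empty proper subset $A$ of the indices put
\[
f_A(x)=\Bigl(\min_{i\in A}x_i-\max_{j\notin A}x_j\Bigr)^+ .
\]
This is the length of the set of levels $u$ for which $\{i:x_i>u\}=A$.

\begin{proof}[Proof of Theorem \ref{general}]
\emph{Choice of subsequence.} Let $g^n_k$ refer to the $n$th model. By (A) and Lemma \ref{speeds}(i), $\limsup_ng_2^n(\lambda)\le\theta$ for each $\lambda$. So we can pass to a further subsequence along which $g_k^n(\lambda)\to g_k^\infty(\lambda)\le(k-1)\theta$ for all positive integers $k$ and $\lambda$. By Lemma \ref{speeds}(iii) the limit
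\begin{equation}\label{beta}
\beta(k)=\lim_{\lambda\to\infty}g_k^\infty(\lambda)
\end{equation}
exists. The lower bound in Lemma \ref{speeds}(i) shows that $\beta(2)=\theta$.

\emph{Brackets.} Fix $N$ and a starting point. Each co-ordinate is a Brownian motion of variance $1+\kappa_n$, so the laws are tight. Let $X$ have the law of any limit point along our subsequence, and let $({\mathcal F}_t)$ be its filtration. By uniform integrability $X$ is a martingale, and its co-ordinates are standard Brownian motions.

The two-point motion is handled by the usual time change \cite{st}. Let $W$ be a Brownian motion with local times $L_u^z$. In the $n$th model $X_i-X_j$ has the law of $W\circ\tau^n$, where $\tau^n$ is the inverse of $u\mapsto\frac12\int L_u^z\,m_n(dz)$. As $L_u^z$ is continuous and compactly supported in $z$, these functionals converge to the continuous, strictly increasing functional $\frac12\int L_u^z\,m(dz)$. Their inverses therefore converge locally uniformly. So the limiting difference $Z=X_i-X_j$ has speed measure $m$. By the occupation time formula, its bracket and its local time $L^{ij}$ at zero satisfy
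\[
d\langle Z\rangle=2\bigl(1-\psi(Z)\bigr)\,dt,\qquad dL^{ij}=2\theta\,\one(Z=0)\,dt .
\]
The first identity gives \eqref{cov}. The second, with Lemma \ref{linear} below, shows that $M_B(X(t))-\int_0^t\gamma^B_s\,ds$ is a martingale for some bounded adapted process $\gamma^B$.

\emph{Drifts.} Let $C$ be a non-empty set of indices. In the $n$th model, Lemma \ref{speeds}(ii) and the Markov property give
\[
\Bigl|\lambda\,\E\bigl[M_C(X(s+T))-M_C(X(s))\bigm|{\mathcal F}_s\bigr]-g^n_{|C|}(\lambda)\Bigr|\le\lambda R_C\bigl(X(s)\bigr).
\]
Test this against non-negative bounded continuous functionals of the path up to time $s$. By uniform integrability it passes to the limit. Hence for the limit process
\[
\E\biggl[\int_0^\infty\lambda e^{-\lambda t}\gamma^C_{s+t}\,dt\biggm|{\mathcal F}_s\biggr]=g^\infty_{|C|}(\lambda)\quad\text{on }\{R_C(X(s))=0\}.
\]
Let $\lambda\to\infty$. By Lebesgue's differentiation theorem and bounded convergence, $\gamma_s^C=\beta(|C|)$ on $\{R_C(X(s))=0\}$, for almost all $(s,\omega)$.

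Now let $C\subsetneq B$. On the open set of times where $M_C(X)>M_{B\setminus C}(X)$, the semimartingales $M_B(X)$ and $M_C(X)$ coincide. So $\gamma^B=\gamma^C$ almost everywhere on that set. Taking for $C$ the set of indices in $B$ that attain $M_B(X(s))$, we find $\gamma^B_s=\beta(\#_B(X(s)))$ almost everywhere. Thus every limit point solves the $(\psi,\beta)$-martingale problem. In particular there is a solution from every starting point.

\emph{Uniqueness.} Let $X$ be any solution started from $x$, and fix a solution $Y$ started from $y$. Lemma \ref{duality}(a) holds for every $\lambda$, so inverting Laplace transforms gives \eqref{selfdual}. Therefore
\[
\Prob\bigl(X_i(t)\le-y_i\text{ for all }i\bigr)=\Prob\bigl(Y_i(t)\le-x_i\text{ for all }i\bigr).
\]
As $y$ is arbitrary, the law of $X(t)$ does not depend on the choice of the solution $X$. The problem consists of finitely many martingale conditions. So the conditional law of $X(s+\cdot)$ given ${\mathcal F}_s$ is almost surely a solution started from $X(s)$. By induction all finite-dimensional distributions are determined, and $X$ is Markov. This proves uniqueness, and with it convergence along the subsequence.

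\emph{The measure $\nu$.} Inclusion--exclusion gives $f_A=\sum_{C\subseteq A}(-1)^{|C|+1}M_{C\cup A^c}$. So for $N=k+l$ and $|A|=k$,
\begin{equation}\label{thetakl}
\theta(k:l):=\lim_{\lambda\to\infty}\lim_n\frac\lambda2\,\E^n_0f_A\bigl(X(T)\bigr)=\frac12\sum_{j=0}^k(-1)^{j+1}\binom kj\beta(l+j).
\end{equation}
The first expression shows that these numbers are non-negative and symmetric in $k,l$. The second shows that $\theta(k:l)=\theta(k+1:l)+\theta(k:l+1)$. By Hausdorff's moment theorem they have the form \eqref{rates}, with $\nu$ symmetric. Finally $2\theta(1:l)=\beta(l+1)-\beta(l)$, which gives \eqref{nu} and the mass of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{general} it is enough to show that \eqref{beta} equals $\theta\rho_\alpha(k)$ for every subsequence chosen as above. Let $X^*$ be the system of Proposition \ref{power}, with ratios $r_k^*$. Then $\ell_nX^*(c_nt/\ell_n^2)$ is the power-law system with $\sigma=\sigma_n^*$, and its ratios are $r_k^*(\lambda\ell_n^2/c_n)$. For small $\delta$ and large $n$,
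\[
\frac{\ell_n}{c_n}\le\int_{-\delta}^\delta\frac{dz}{\sigma_n^*}\le m_n[-\delta,\delta]+\Delta_n(\delta),
\]
which is bounded in $n$. So $\ell_n^2/c_n\to0$, and these ratios tend to $\rho_\alpha(k)$. Lemma \ref{speeds}(iv) now gives
\[
\biggl|\frac{g_k^\infty(\lambda)}{g_2^\infty(\lambda)}-\rho_\alpha(k)\biggr|\le k^2\theta\Bigl(\limsup_n\Delta_n(\delta)+\frac4{\lambda\delta}\Bigr).
\]
Let $\lambda\to\infty$ and then $\delta\to0$, and recall that $\beta(2)=\theta$.
\end{proof}

\section{Some lemmas}\label{lemmas}

The convexity argument in the first lemma is borrowed from \cite{w1}.

\begin{lemma}\label{linear}
Let $X$ be a continuous martingale in $\R^N$, and let $L^{ij}$ be the local time of $X_i-X_j$ at zero. Let $f$ be continuous, and linear on each of the $N!$ regions obtained by ordering the co-ordinates. Then $f(X)$ is a martingale plus a continuous process $V$ with $|dV|\le C_f\sum_{i<j}dL^{ij}$.
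\end{lemma}

\begin{proof}
For large $C_f$, both functions $C_f\sum_{i<j}|x_i-x_j|\pm f(x)$ are convex across every wall between two regions, and hence convex. Applied to $X$ they give submartingales, whose increasing parts $A_\pm$ have sum $2C_f\sum L^{ij}$. Take $V=(A_+-A_-)/2$.
\end{proof}

Since $\min_ix_i=\sum_{C\neq\emptyset}(-1)^{|C|+1}M_C(x)$, the symmetries of a diffusive system give
\begin{equation}\label{reflect}
r_k=\sum_{j=2}^k(-1)^j\binom kjr_j .
\end{equation}
For odd $k$ this determines $r_k$ from the earlier ratios. The next lemma supplies the missing information when $\alpha=1$.

\begin{lemma}\label{critical}
Consider the power-law system with $\sigma(z)=1+|z|$. As $\lambda\downarrow0$ we have $g_2(\lambda)\to0$ and, for each $k\geq 2$,
\[
\frac{\lambda g_k'(\lambda)}{g_2(\lambda)^2}=c_0Q_k+o(1),\qquad Q_k=r_k^2+\sum_{j=2}^k(-1)^j\binom kjr_j^2,
\]
where $c_0>0$ does not depend on $k$.
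\end{lemma}

\begin{proof}
Replace $X(t)$ by $\lambda X(t/\lambda)$. Then $\sigma(z)=\lambda+|z|$ and $T$ has rate $1$. Let $\xi,\eta$ be independent copies of the rescaled $X(T)$ in $\R^k$, started from $0$. In terms of these,
\[
g_k(\lambda)=\E M(\xi),\qquad\lambda g_k'(\lambda)=\E D(\xi,\eta),
\]
by Lemma \ref{speeds}(iii). Put $\epsilon=g_2(\lambda)$. Lemma \ref{speeds}(i), with $\mu(\delta)=2\log(1+\delta/\lambda)$, shows that $\epsilon\to0$ and that $\epsilon\ge(2+2\log(1+1/\lambda))^{-1}$. In particular $\lambda=O(\epsilon^2)$. Constants below may depend on $k$ and $p$, but not on $\lambda$.

\emph{Estimates for a pair.} Let $Z=X_i-X_j$. We have $\E|Z(T)|=\E L^{ij}_T=2\epsilon$. The strong Markov property and the lack of memory of $T$ give $\E(L_T^{ij})^2=2(\E L_T^{ij})^2=8\epsilon^2$. By It\^o's formula, for integers $p\ge2$,
\[
\E|Z(T)|^p=p(p-1)\,\E\bigl[(\lambda+|Z(T)|)\,|Z(T)|^{p-2}\bigr].
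\]
Induction and Doob's inequality give $\E\sup_{s\le T}|Z(s)|^p\le C\epsilon$. The density of $Z(T)$ is at most $\epsilon/|z|$. Combining this with \eqref{tail},
\begin{equation}\label{dominate}
\Prob\bigl(R(\xi)>t\bigr)\le C\epsilon\,w(t),\qquad w(t)=\begin{cases}1+\log(1/t),&t\le1,\\1/t,&t>1.\end{cases}
\end{equation}
Note that $w$ is square integrable on $(0,\infty)$.

\emph{Moments of the gaps.} Let $f$ be $R$ or one of the $f_A$. When $f(X)$ is positive it equals some $X_i-X_j$, so
\[
d\langle f(X)\rangle=2\bigl(\lambda+f(X)\bigr)\one\bigl(f(X)>0\bigr)\,dt .
\]
By Lemma \ref{linear}, the total variation on $[0,T]$ of its finite variation part $V$ has $L^2$ norm $O(\epsilon)$. By the Cauchy--Schwarz inequality, $\E\int_0^Tf(X)^{p-1}|dV|=O(\epsilon^{3/2})$ for $p\geq2$. It\^o's formula therefore gives $\E f(\xi)^p=p(p-1)\E f(\xi)^{p-1}+O(\epsilon^{3/2})$, and so
\begin{equation}\label{moments}
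\E f(\xi)^p=p!\,(p-1)!\,\E f(\xi)+O(\epsilon^{3/2}).
\end{equation}

\emph{Reduction to two clusters.} Let $S=R-\max_Af_A$. Since $R=\sum_Af_A$, we have
\[
S^2\le RS\le\sum_Af_A(R-f_A)=R^2-\sum_Af_A^2 .
\]
By \eqref{moments} with $p=2$, $\E S(\xi)^2=O(\epsilon^{3/2})$. Hence $\Prob(S(\xi)>t)=o(\epsilon)$ for each $t>0$. Define
\[
D_0(x,y)=\sum_{A\cap B=\emptyset}\min\bigl(f_A(x),f_B(y)\bigr),
\]
where $A$ and $B$ are non-empty. If the co-ordinates of each of $x$ and $y$ take at most two values, then $D=D_0$. Indeed, both functions vanish if the two leading groups intersect, and otherwise both equal the smaller of the two gaps. Every $x$ is within sup-distance $S(x)$ of such a vector. Both functions are Lipschitz, and both are at most $C\min(R(x),R(y))$. It follows that
\[
|D-D_0|(x,y)\le C\min\bigl(S(x),R(y)\bigr)+C\min\bigl(R(x),S(y)\bigr).
\]
By \eqref{dominate} and dominated convergence,
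\[
\E\min\bigl(S(\xi),R(\eta)\bigr)=\int_0^\infty\Prob\bigl(S(\xi)>t\bigr)\Prob\bigl(R(\eta)>t\bigr)\,dt=o(\epsilon^2).
\]
Thus $\E D(\xi,\eta)=\E D_0(\xi,\eta)+o(\epsilon^2)$.

\emph{The law of a gap.} Put $\vartheta_A=\E f_A(\xi)/\epsilon$, which lies in $[0,1]$. By \eqref{moments}, the measure $\epsilon^{-1}z\,\Prob(f_A(\xi)\in dz)$ has $p$th moment $\vartheta_A\,p!\,(p+1)!+o(1)$ for each $p\ge0$. The numbers $p!\,(p+1)!$ are the moments of the product $\Gamma$ of independent Gamma variables with shapes $1$ and $2$. They satisfy Carleman's condition for the half-line. Apply the method of moments along subsequences on which $\vartheta_A$ converges. We obtain, for each $t>0$,
\[
\epsilon^{-1}\Prob\bigl(f_A(\xi)>t\bigr)-\vartheta_AJ(t)\to0,\qquad J(t)=\E\bigl[\Gamma^{-1}\one(\Gamma>t)\bigr].
\]
For $k=2$ we have $\vartheta_A=1$, so $J\le Cw$ by \eqref{dominate}. Let $c_0=\int_0^\infty J^2\,dt$. Dominated convergence now gives
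\[
\epsilon^{-2}\,\E D_0(\xi,\eta)=c_0\sum_{A\cap B=\emptyset}\vartheta_A\vartheta_B+o(1).
\]

\emph{Evaluation of the sum.} For non-empty $C$ we have $\sum_{A\supseteq C}f_A(x)=\min_{i\in C}x_i-\min_ix_i$. So $\sum_{A\supseteq C}\vartheta_A=r_k-r_{|C|}$, where $r_1=0$. Also $\sum_A\vartheta_A=2r_k$. Since $\one(A\cap B=\emptyset)=\sum_{C\subseteq A\cap B}(-1)^{|C|}$,
\[
\sum_{A\cap B=\emptyset}\vartheta_A\vartheta_B=4r_k^2+\sum_{j=1}^k(-1)^j\binom kj(r_k-r_j)^2 .
\]
Expanding the square and using \eqref{reflect} gives $Q_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{power}]
By Lemma \ref{speeds}(iii), each $g_k(\lambda)$ decreases to a limit as $\lambda\downarrow0$. If $\alpha>1$, letting $\delta\to\infty$ in Lemma \ref{speeds}(i) gives $g_2\ge(\int_\R dz/\sigma)^{-1}>0$. So the limits \eqref{rho} exist.

If $\alpha=2$ the system solves $dX_i=\sqrt2X_i\,dW+dB_i$, with $W,B_1,B_2,\dots$ independent Brownian motions. This is a generalized Ornstein--Uhlenbeck process of the kind used in \cite{w2}. Given $W$, the variables
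\[
X_i(t)=\int_0^te^{\sqrt2(W(t)-W(s))-(t-s)}\,dB_i(s)
\]
are independent centred Gaussians with a common variance. Hence, for every $\lambda$, $r_k(\lambda)$ is the ratio of $\E\max_{i\le k}G_i$ to $\E\max(G_1,G_2)=1/\sqrt\pi$. This is \eqref{gauss}.

Let $\alpha=1$. We argue by induction on $k$, starting from $r_2=1$. For odd $k$, \eqref{reflect} gives both the convergence and the first line of \eqref{recursion}. Let $k\geq 4$ be even. By Lemma \ref{critical}, $g_2'>0$ for small $\lambda$. So we may use $\tau=-\log g_2(\lambda)$ as a variable, and $\tau\to\infty$ as $\lambda\downarrow0$. Since $Q_2=2$, the lemma and the inductive hypothesis give
\[
\frac{dr_k}{d\tau}=r_k-\frac{g_k'}{g_2'}=\phi(r_k)+o(1),\qquad\phi(r)=r-r^2-\frac12\sum_{j=2}^{k-1}(-1)^j\binom kj\rho_1(j)^2 .
\]
The function $\phi$ is strictly decreasing on $[1,k-1]$, and $r_k$ stays in this interval. So $\phi$ must vanish somewhere in it, as otherwise $r_k$ would eventually leave. Outside any neighbourhood of this zero, $r_k$ eventually moves towards it at a speed bounded below. Hence $r_k$ converges to the zero, which is given by the second line of \eqref{recursion}.
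\end{proof}

\section{Stochastic flows of kernels}\label{flows}

We return to the models of the introduction. In each of them we have $\sigma_n\to1-\psi$ locally uniformly away from $0$, and we shall verify the following.
\begin{enumerate}
\item[(i)] $\int_{-\delta}^\delta dz/\sigma_n^*\to1/\theta$ for every $\delta>0$.
\item[(ii)] $\limsup_n\sup_{|z|\le\omega/n}|\sigma_n/\sigma_n^*-1|\to0$ as $\omega\downarrow0$.
\item[(iii)] For each $\omega\in(0,1)$, the integral of $1/\sigma_n+1/\sigma_n^*$ over $\omega/n<|z|\le\delta$ tends to zero as $n\to\infty$ and then $\delta\downarrow0$.
\end{enumerate}
Splitting the integral $\Delta_n(\delta)$ at $|z|=\omega/n$ then gives (B$_\alpha$). Together with (i), this gives the convergence required in (A).

\medskip
\emph{The model of Gaw\c{e}dzki and Horvai.} Let $0<\zeta<1$, which is their regime of intermediate compressibility in dimension one. Let $f$ be a positive, continuous, decreasing function on $[0,\infty)$, with rapid decay and $f(0)=1$. Put
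\[
\psi_n(z)=C_n\int_\R\frac{\cos(kz)\,f(|k|/n)}{(1+k^2)^{(1+\zeta)/2}}\,dk ,
\]
with $C_n$ chosen so that $\psi_n(0)=1$. This is their field with viscous scale $1/n$, with the usual large-scale cut-off inserted so that single particles are defined. The $\psi_n$ converge uniformly to the function $\psi$ obtained by omitting $f$. It has a positive spectral density, and so is strictly positive definite.

The constant $A_n=-\psi_n''(0)/2$ is of order $n^{2-\zeta}$. Choose the diffusivity so that
\[
\sqrt{\kappa_nA_n}\to\pi\theta,
\]
and take $\sigma_n^*=\kappa_n+A_nz^2$. Then (i) holds. The fourth spectral moment of $\psi_n$ is $O(n^{4-\zeta})$, so $1-\psi_n(z)=A_nz^2(1+O(n^2z^2))$, which gives (ii). For $\omega/n\le|z|\le1$, keeping only the frequencies $\omega/(2|z|)\le k\le\omega/|z|$ shows that $1-\psi_n(z)\ge c_\omega|z|^\zeta$. The integral in (iii) is therefore at most $C_\omega\delta^{1-\zeta}+2n/(\omega A_n)$, and (iii) follows because $\zeta<1$.

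So Theorem \ref{main} applies with $\alpha=2$. Separated particles keep the covariance $\psi$, while clusters split by the Gaussian rule, whatever $\zeta$ and $f$ may be.

\medskip
\emph{Warren's model with a rough covariance.} Let $\psi_n(z)=\psi_0(nz)$. Here $\psi_0$ is continuous and positive definite, vanishes at infinity, and satisfies $\psi_0(0)=1$ and $1-\psi_0(z)\sim a^2|z|^\alpha$ at zero. Then $\psi=\one_{\{0\}}$. Take $\sigma_n^*=\kappa_n+a^2|nz|^\alpha$. Direct integration gives (i) with
\begin{align*}
\kappa_n&=b^2n^{-\alpha/(\alpha-1)},&\theta&=\frac{\alpha\sin(\pi/\alpha)}{2\pi}\,a^{2/\alpha}b^{2-2/\alpha}&&\text{if }1<\alpha\le2,\\
\kappa_n&=e^{-bn},&\theta&=\frac{a^2}{2b}&&\text{if }\alpha=1 .
\end{align*}
Condition (ii) is immediate. For (iii), note that $1-\psi_0$ is bounded below outside $(-\omega,\omega)$, and that $n^{-1}\int_\omega^{n\delta}u^{-\alpha}du\to0$. So Theorem \ref{main} applies. The case $\alpha=1$ includes the Ornstein--Uhlenbeck covariance $\psi_0(z)=e^{-|z|}$.

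No other exponent gives stickiness. Positive definiteness excludes $\alpha>2$. If $\alpha<1$, then $\limsup_nm_n[-\delta,\delta]\le2\delta$ for every choice of $\kappa_n$, so no atom forms.

\medskip
The limits in Theorem \ref{general} are consistent and invariant under relabelling, by uniqueness. By \eqref{selfdual} their transition laws depend continuously on the starting point. As their co-ordinates are Brownian motions, their semigroups are Feller. The theory of Le Jan and Raimond \cite{lr1} therefore associates a stochastic flow of kernels with each of them, and $\nu$ plays the role of its splitting measure.

For $\alpha=2$, equations \eqref{gauss} and \eqref{thetakl} give
\[
\theta(k:l)=\frac{\theta\sqrt\pi}2\int_\R\Phi^k(1-\Phi)^l\,du,\qquad
\nu(dq)=\frac{\theta\sqrt\pi}2\,\frac{q(1-q)}{\Phi'(\Phi^{-1}(q))}\,dq .
\]
With $\theta=ab/\pi$ this is \eqref{warren}. For $\alpha=1$ the moments of $\nu/\theta$ are algebraic numbers, computed from \eqref{recursion}. This measure is not the Gaussian one. Nor is it the uniform measure of \cite{lr2}, for which $\beta(4)/\beta(2)=11/6$. Alternating between models with $\alpha=1$ and $\alpha=2$ and the same $\theta$ shows that the subsequences in Theorem \ref{general} cannot be dispensed with.

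We have no closed form for $\rho_\alpha$ when $1<\alpha<2$. Our duality relies on the ordering of the line, and we do not address the problem of Gaw\c{e}dzki and Horvai in higher dimensions.

\end{document}
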